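\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\var}{\mathsf{var}}

\title{Width, Quantification and Circuit Evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Capelli and Mengel showed that a block of variables can be projected out of a complete structured DNNF $D$ of width $w$ in time $2^{O(w)}|D|$. The result is a deterministic circuit of the same kind and of width at most $2^w$ that computes both the projection and its negation. We give a shorter, self-contained proof of this theorem with the same bounds. We set the quantified literals to $1$, cut the circuit into pieces along the vtree of the remaining variables, and write down the truth table of each piece. These tables are the desired circuit. The argument needs neither the shapes of assignments nor the procedure for eliminating constants on which the original proof rests.
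\end{abstract}

\section{Introduction}

Many algorithms for CNF formulas of bounded treewidth can be understood as compiling their input into a structured deterministic DNNF~\cite{PD08}, a kind of circuit on which model counting is easy. Capelli and Mengel~\cite{CM18,CM19} extended this view to quantified formulas. They introduced a notion of width for complete structured DNNF and proved that eliminating a block of quantifiers takes the width from $w$ to at most $2^w$, in time linear in the size of the circuit for fixed $w$. Iterating their theorem gives Chen's result on QBF of bounded treewidth~\cite{Che04} together with its counting version.

Their proof has two parts. The first is a subset construction. Partial assignments are classified by their \emph{shape}, the set of gates that some extension of them satisfies, and shapes are shown to compose along the vtree~\cite[Lemma~6]{CM18}. This yields a circuit with constants at the leaves of the quantified variables. The second part works in a larger class of circuits, on \emph{extended vtrees}, and rewires the circuit to remove these leaves one at a time~\cite[Lemma~4]{CM18}; see also~\cite{ACMS20}. The rewiring has to preserve the normal form, the width and determinism, all in linear time. In the recent work on tree decision diagrams~\cite{CCM26}, variables are forgotten by substituting $1$ for their literals. This is again followed by a removal of constants, and the result still has to be determinized.

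In this paper, we observe that the circuit obtained by this substitution never has to be repaired, because it is enough to \emph{evaluate} it. Along each edge of the vtree of the remaining variables, it passes at most $w$ bits. The bits leaving a node are a function of those entering it, and the table of this function, written in disjunctive normal form, is one level of a complete structured d-DNNF. Our whole scheme is thus
\[
D \quad\xrightarrow{\ \text{quantified literals}\ :=\ 1\ }\quad E \quad\xrightarrow{\ \text{cut and tabulate}\ }\quad D'.
\]
Quantifiers only occur in the first step, which rests on two distributivity identities. The second step does not depend on what the gates of $E$ compute. The constants are used up in the evaluation, so the output is in normal form from the start. Correctness, determinism and negation all follow from one invariant.

The ingredients are known. The substitution is due to Darwiche~\cite{Dar01}. Bounding the width of a decision diagram through the wires that cross a cut of a circuit goes back to Berman~\cite{Ber91} and McMillan~\cite{McM93}. Writing a transition table with one gate per state is the usual translation of deterministic tree automata into circuits, see~\cite{ABJM17,AAC24}, and the same pattern appears in~\cite{BS17,CM18,CCM26}. Moreover, the bit strings that we pass are the characteristic vectors of shapes, so our output is in essence the circuit of~\cite{CM18}, itself an instance of the subset construction~\cite{RS59,TW68}. Our contribution is the shorter route to it, on which neither of the two lemmas above is needed.

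We proceed as follows. Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:warmup} illustrates the idea on OBDD and is not used later. Section~\ref{sec:main} states and proves the theorem. Finally, Section~\ref{sec:other} derives two corollaries, on alternating quantifiers and on parity quantifiers.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Quantification.} For a Boolean function $f$ and a set $Z$ of variables, $\exists Z\,f$ is the disjunction of the functions obtained from $f$ by fixing $Z$ in all possible ways. We define $\forall Z\,f$ as their conjunction and $\bigoplus Z\,f$ as their sum modulo~$2$. We write $\exp^0(p)=p$ and $\exp^{i+1}(p)=2^{\exp^i(p)}$.

\paragraph{Representations of Boolean functions.} A \emph{DNNF} is a circuit of $\land$-gates and $\lor$-gates over literals in which the subcircuits feeding any $\land$-gate have no variable in common. It is \emph{deterministic}, or a \emph{d-DNNF}, if no assignment satisfies two inputs of the same $\lor$-gate. We identify a circuit $D$ with the function computed by its designated output gate. We write $\var(D)$ for its set of variables and $|D|$ for its number of gates and wires.

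A \emph{complete OBDD} on $x_1,\dots,x_n$ consists of layers of nodes $V_1,\dots,V_n$, where $V_1$ contains only the source, followed by a $0$-sink and a $1$-sink. Each node of $V_i$ has a $0$-edge and a $1$-edge, which lead into $V_{i+1}$, or to sinks if $i=n$. On a given assignment, the OBDD computes the label of the sink reached from the source by leaving each $V_i$ along the edge given by $x_i$. Its \emph{width} is $\max_i|V_i|$.

\section{Warm-up: Evaluating an OBDD}
\label{sec:warmup}

We first treat OBDD, for which evaluation is just a product of matrices. The following is the subset construction of~\cite{RS59} in the form that we will generalize.

\begin{lemma}[{\cite[Lemma~1]{CM18}}]
If $G$ is a complete OBDD of width $w$ and $Z$ is a set of variables, then $\exists Z\,G$ has a complete OBDD of width at most $2^w$.
\end{lemma}
\begin{proof}
Let $V_{n+1}$ contain the $1$-sink alone, and let $M_i(b)$ be the adjacency matrix of the $b$-edges from $V_i$ to $V_{i+1}$. Then $G$ is the Boolean matrix product $M_1(x_1)\cdots M_n(x_n)$. By distributivity, $\exists Z\,G$ is the same product with the constant factor $M_i(0)\lor M_i(1)$ for each $x_i\in Z$.

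Evaluate this product from left to right. When we reach a variable $x_i\notin Z$, we hold a vector of at most $w$ bits. Take the vectors that can occur there as the layer of $x_i$. The $b$-edge of a vector leads to its product with $M_i(b)$ and with the constant factors that immediately follow. After the last factor a single bit is left, which names the sink.
\end{proof}

Note that the constant factors never gave rise to layers that had to be removed afterwards. We will treat the quantified parts of a vtree in the same way.

\section{Bounded width structured d-DNNF}
\label{sec:main}

\subsection{Definitions}

\paragraph{Complete structured DNNF.} We recall the model of~\cite{CM18}. A \emph{vtree} for a set of variables is a rooted tree whose leaves are these variables and whose internal nodes have two children. A \emph{complete structured DNNF} $(D,T,\lambda)$ consists of a DNNF $D$, a vtree $T$ for $\var(D)$, and a partition of the gates of $D$ into sets $\lambda(t)$, one for each node $t$ of $T$, such that:
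\begin{itemize}
\item for a leaf $x$, all gates in $\lambda(x)$ are literals $x$ or $\neg x$, and there are no literals at internal nodes;
\item an $\land$-gate in $\lambda(t)$ has one input at each of the two children of $t$, and these inputs are literals or $\lor$-gates;
\item the inputs of an $\lor$-gate in $\lambda(t)$ are $\land$-gates in $\lambda(t)$.
\end{itemize}
The output gate lies at the root of $T$. We will use the following immediate consequence of the definition:
\begin{itemize}
\item[$(*)$] A wire that leaves $\lambda(t)$ starts at a literal or an $\lor$-gate and ends in $\lambda(p)$, where $p$ is the parent of $t$.
\end{itemize}

\paragraph{Width.} The \emph{width} of $(D,T,\lambda)$ is the largest number of $\lor$-gates in a set $\lambda(t)$.

\paragraph{Constant functions.} A projection may be constant, so the theorem below presupposes a way of writing constants. An $\lor$-gate may have no inputs, in which case it is false. On fewer than two variables there is no internal node to hold a gate, and in this case only we accept the constants $0$ and $1$ in place of literals.

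\subsection{Existential quantification by evaluation}

We can now state the result, which is Theorem~5 of~\cite{CM18}.

\begin{theorem}\label{thm:main}
Given a complete structured DNNF $(D,T,\lambda)$ of width $w$ and a set $Z\subseteq\var(D)$, one can construct in time $2^{O(w)}|D|$ a complete structured d-DNNF $(D',T',\lambda')$ on the variables $\var(D)\setminus Z$, of width at most $2^w$, in which one gate computes $\exists Z\,D$ and another computes $\neg\exists Z\,D$.
\end{theorem}

The rest of this section contains the proof. Let $Y:=\var(D)\setminus Z$.

\paragraph{Forgetting.} Following~\cite{Dar01}, let $E$ be the circuit $D$ with all literals $z$ and $\neg z$ for $z\in Z$ replaced by $1$. A gate that computes $f$ in $D$ computes $\exists Z\,f$ in $E$. This is clear for literals, and it follows for the other gates by induction from
\[
\exists Z\,(f\lor g)=(\exists Z\,f)\lor(\exists Z\,g)
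\qquad\text{and}\qquad
\exists Z\,(f\land g)=(\exists Z\,f)\land(\exists Z\,g),
\]
where the second identity holds because the inputs of an $\land$-gate share no variable. Hence $E$ computes $\exists Z\,D$.

Two cases are trivial. If $|Y|\le 1$, then $E$ and $\neg E$ are literals or constants, which we find by evaluating $E$ at most twice. If $|Y|\ge2$ and $w=0$, then $D$ is a conjunction of two literals and $Z=\emptyset$, and we get $\neg D$ from one $\lor$-gate over the three other conjunctions on the same variables. So assume $|Y|\ge 2$ and $w\ge 1$.

\paragraph{Messages.} Let $T'$ be the restriction of $T$ to $Y$. Its nodes are the leaves in $Y$ and those nodes of $T$ both of whose subtrees meet $Y$, with the ancestor relation of $T$; see Figure~\ref{fig:region}. This is a vtree for $Y$, and we call its root $r$. Under an assignment to $Y$, the \emph{message} $m_t$ of a node $t$ of $T'$ is
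\begin{itemize}
\item the value of $y$, if $t$ is the leaf $y$;
\item the value of the output gate of $E$, if $t=r$;
\item the values in $E$ of the $\lor$-gates of $\lambda(t)$, in a fixed order, otherwise.
\end{itemize}
Thus $m_t$ is a bit string of some fixed length $k_t\le w$.

\begin{figure}
\centering
\begin{tikzpicture}[x=0.8cm,y=0.85cm,
  every node/.style={circle,draw,inner sep=0pt,minimum size=6mm},
  reg/.style={fill=gray!30}]
\node[reg] (o) at (1,4) {};
\node[reg] (z1) at (-0.5,3) {$z_1$};
\node[reg] (r) at (2.5,3) {$r$};
\node[reg] (p) at (1.2,2) {};
\node[reg] (q) at (3.8,2) {};
\node (t) at (0.5,1) {$t$};
\node[reg] (z2) at (1.9,1) {$z_2$};
\node[reg] (z3) at (3.1,1) {$z_3$};
\node (y3) at (4.5,1) {$y_3$};
\node (y1) at (-0.2,0) {$y_1$};
\node (y2) at (1.2,0) {$y_2$};
\draw (o)--(z1) (o)--(r) (r)--(p) (r)--(q) (p)--(t) (p)--(z2)
      (q)--(z3) (q)--(y3) (t)--(y1) (t)--(y2);
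\node (R) at (9.5,3) {$r$};
\node (S) at (8.5,2) {$t$};
\node (Y3) at (10.5,2) {$y_3$};
\node (Y1) at (7.8,1) {$y_1$};
\node (Y2) at (9.2,1) {$y_2$};
\draw (R)--(S) (R)--(Y3) (S)--(Y1) (S)--(Y2);
\end{tikzpicture}
\caption{A vtree $T$ and its restriction $T'$ to $\{y_1,y_2,y_3\}$. The gates at the shaded nodes form the piece $E_r$, which computes $m_r$ from $m_t$ and $m_{y_3}$.}
\label{fig:region}
\end{figure}

\begin{lemma}\label{lem:tables}
For every node $t$ with children $t_1,t_2$ in $T'$, there is a function $h_t\colon\{0,1\}^{k_{t_1}}\times\{0,1\}^{k_{t_2}}\to\{0,1\}^{k_t}$ such that $m_t=h_t(m_{t_1},m_{t_2})$ under every assignment. The tables of all these functions can be computed in time $2^{O(w)}|D|$.
\end{lemma}
\begin{proof}
Take the subtree of $T$ rooted at $t$, or all of $T$ if $t=r$, and cut off the subtrees rooted at $t_1$ and $t_2$. Let $E_t$ consist of the gates of $E$ at the remaining nodes and the wires into them. These gates include the ones that define $m_t$. No leaf in $Y$ remains, so $E_t$ contains no literal. By $(*)$, a wire that enters $E_t$ from outside starts at a literal or an $\lor$-gate at $t_1$ or $t_2$, so its value can be read off $m_{t_1}$ or $m_{t_2}$. Hence $E_t$ is a circuit computing $m_t$ from $m_{t_1}$ and $m_{t_2}$. Let $h_t$ be the function it computes.

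We fill the table of $h_t$ by at most $4^w$ evaluations, each in time $O(|E_t|+w)$. The $|Y|-1$ pieces $E_t$ are disjoint, and we find them and $T'$ in linear time by traversing $T$. The total time is therefore $O(4^w w|D|)$.
\end{proof}

\paragraph{Constructing the d-DNNF.} The circuit $D'$ has a gate $v_t(c)$ for every node $t$ of $T'$ and every $c\in\{0,1\}^{k_t}$. At a leaf $y$, we let $v_y(1):=y$ and $v_y(0):=\neg y$. At a node $t$ with children $t_1,t_2$, we write out the table of $h_t$:
\[
v_t(c)\ :=\bigvee_{(a,b)\,:\ h_t(a,b)=c} v_{t_1}(a)\land v_{t_2}(b).
\]
Let $\lambda'(t)$ be the set of gates created for $t$. They only involve variables below $t$, so $(D',T',\lambda')$ is a complete structured DNNF. An internal node $t$ has $2^{k_t}\le 2^w$ $\lor$-gates. It also has one $\land$-gate per table entry, so $D'$ is written down in time $2^{O(w)}|D|$.

Fix an assignment to $Y$. We claim that
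\[
v_t(c)\text{ is true if and only if }c=m_t.
\]
This holds at the leaves. If it holds at $t_1$ and $t_2$, then exactly one $\land$-gate in $\lambda'(t)$ is true, namely $v_{t_1}(m_{t_1})\land v_{t_2}(m_{t_2})$. By Lemma~\ref{lem:tables}, the only gate that it feeds is $v_t(m_t)$, so the claim holds at $t$.

Since only one $\land$-gate is true at each internal node, $D'$ is deterministic. Since $m_r$ is the value of $E$, the gates $v_r(1)$ and $v_r(0)$ compute $\exists Z\,D$ and $\neg\exists Z\,D$. This proves Theorem~\ref{thm:main}.\qed

\medskip

We remark that one may create $v_t(c)$, for an internal node $t\ne r$, only when some pair of existing gates is mapped to $c$. The same induction shows that $v_t(m_t)$ always exists. An empty disjunction then occurs only at the root, and only if $\exists Z\,D$ is constant. Note also that, apart from the trivial cases, we only used that $D$ is a DNNF satisfying $(*)$. So the input may also contain $\land$-gates of fan-in one, or constants at additional leaves as in the extended vtrees of~\cite{CM18}.

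\section{Other quantifiers}
\label{sec:other}

The algorithms for QBF in~\cite{CM18} apply Theorem~\ref{thm:main} once per quantifier block. We recall this step for completeness.

\begin{corollary}\label{cor:blocks}
Let $F=Q_1X_1\dots Q_\ell X_\ell\,D$, where $D$ is a complete structured DNNF of width $w\ge1$, the $X_i$ are disjoint subsets of $\var(D)$, each $Q_i$ is $\exists$ or $\forall$, and $Q_\ell=\exists$. Then a complete structured d-DNNF of width at most $\exp^\ell(w)$ with gates for $F$ and $\neg F$ can be constructed in time $2^{O(\exp^{\ell-1}(w))}|D|$.
\end{corollary}
\begin{proof}
We eliminate the blocks from the inside out. After each round, the root holds gates for the current function $A$ and for $\neg A$. If the next block $X_i$ is existential, we apply Theorem~\ref{thm:main} with the output gate $A$. If it is universal, we apply it with the output gate $\neg A$ and use $\forall X_i\,A=\neg\exists X_i\,\neg A$. A round that starts with width at most $p$ ends with width at most $2^p$ and multiplies the size by at most $2^{O(p)}$. The time bound follows since $\sum_{i<\ell}\exp^i(w)\le 2\exp^{\ell-1}(w)$.
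\end{proof}

Combined with the compilation algorithms used in~\cite[Section~5]{CM18}, Corollary~\ref{cor:blocks} yields the results given there for treewidth and signed cliquewidth.

Finally, the messages and the construction of $D'$ depend only on the wiring of $E$ and on our being able to evaluate it. We can therefore handle another quantifier by changing the first step alone.

\begin{corollary}
If $D$ is deterministic, then Theorem~\ref{thm:main} also holds with $\bigoplus Z\,D$ in place of $\exists Z\,D$.
\end{corollary}
\begin{proof}
Define $E$ as before, but evaluate its $\lor$-gates as sums modulo $2$. Fix an assignment to $Y$. For a gate $g\in\lambda(t)$, count the assignments to the variables of $Z$ below $t$ that make $g$ true in $D$. This count is $1$ for a literal on $Z$, and it is the value of the literal for a literal on $Y$. Counts multiply at $\land$-gates and, by determinism, add at $\lor$-gates. So each gate of $E$ computes its count modulo $2$, and $E$ computes $\bigoplus Z\,D$. The rest of the proof is unchanged.
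\end{proof}

\end{document}
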